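\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\but}{\setminus}

\begin{document}

\title{Uniform adjunction spaces are metrizable: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melikhov proved that attaching one metrizable uniform space to another, along a
uniformly continuous map defined on a closed subset, produces a metrizable
uniform space, which is complete if both pieces are. Its metric is given
explicitly by chains with three links. We prove this theorem directly from the
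definitions, using no extension theorem for maps or metrics and no theory of
quotient maps. Nhu's theorem on extension of metrics, an ingredient of the
original proof, becomes a corollary.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Cones, joins and mapping cylinders are all made by attaching one space to
another. With the quotient topology, this operation does not preserve
metrizability: the cone over an infinite discrete space is not even first
countable. S.~A.~Melikhov \cite{Me} showed that metrizability is preserved when
the quotient is taken in the uniform category.

\subsection{Adjunction spaces}
Let $f\colon A\to Y$ be a uniformly continuous map, where $A$ is closed in $X$,
and $X$ and $Y$ are metrizable uniform spaces. The first main result of
\cite{Me} says that the uniform quotient $X\cup_f Y$ of $X\sqcup Y$ is
metrizable, and is complete if $X$ and $Y$ are. It also provides a metric. One
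metrizes $X\sqcup Y$ so that $f$ becomes $1$-Lipschitz, and measures distance in
the quotient by chains with three links, the length of a link being the distance
between the fibres over its ends. The purpose of this note is to give a short
proof of all these assertions (Theorem \ref{main}).

Some care with the metric is needed even for compact spaces.

\begin{example}
Let $X=A$ and $Y$ be copies of $[0,1]$ with the usual metric, and let $f$ be the
Cantor function. Then $X\cup_f Y$ is just $Y$. But the fibres over $k2^{-n}$ and
$(k+1)2^{-n}$ are at distance at most $3^{-n}$, so $0$ and $1$ are joined by
chains of length at most $(2/3)^n$ for every $n$.
\end{example}

Our proof rests on two observations. A single formula changes the metric on the
whole of $X$ so that $f$ becomes $1$-Lipschitz (Lemma \ref{lipschitz}). After
that, the triangle inequality lets us delete all but two inner points of any
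chain (Lemma \ref{chains}).

\subsection{Earlier work}
The proof in \cite{Me} first changes the metric on $A$ alone, and then extends
it over $X$ by a theorem of Nhu \cite{N}. That theorem is proved there by means
of an embedding of $A$ in a function space, Kat\v etov's extension theorem, and
the metrizability of $X/A$. The chain metric is then computed, and is shown to
induce the quotient uniformity by a criterion of Marxen \cite{Ma}, which
\cite{Me} derives from a study of quotient maps of finite type and of finite
order. A related earlier construction, due to Garg, is also discussed in
\cite{Me}.

The ideas used below have the following sources. We take the chain distances
$d_n$ from \cite{Ma} and \cite{Me}, and our three-line verification of the
universal property is the case of Marxen's criterion that we need. Concave
moduli of continuity go back at least to McShane \cite{Mc}, and it is well known
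that composing a metric with such a modulus makes a map Lipschitz; see for
instance \cite{Ha} and \cite[Lemma A.1.1]{Ku}. Lemma \ref{lipschitz} is an
explicit form of this device. Formulas for gluing along $1$-Lipschitz maps appear
in \cite{Me}, in \cite[Proposition 4.1]{AH} and, for isometries, in
\cite[I.5.24]{BH}. Our contribution is the resulting short route to the full
theorem. None of the results just mentioned is used in the proof.

\section{Metrizability of adjunction spaces}

\subsection{Definitions}
A \emph{metric on} a uniform space will always be one that induces its
uniformity. Fix $X$, $Y$, $A$ and $f$ as above. We assume that $X$ and $Y$ are
nonempty, since otherwise there is nothing to prove.

The metrics on the disjoint union $S=X\sqcup Y$ are those that restrict to
metrics on $X$ and on $Y$ and satisfy $d(X,Y)>0$. Here the distance between two
sets is the infimum of the distances between their points. We call $d$
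\emph{standard} if $d(x,y)$ has one and the same value $c$ for all $x\in X$ and
$y\in Y$. This is how disjoint unions are metrized in \cite{Me}.

Let $Q=(X\but A)\cup Y$, and let $\pi\colon S\to Q$ be equal to $f$ on $A$ and to
the identity elsewhere. The \emph{adjunction space} $X\cup_f Y$ is the set $Q$
with the finest pre-uniformity (that is, possibly non-separated uniformity) for
which $\pi$ is uniformly continuous. We describe pre-uniformities by their
entourages.

Given a metric $d$ on $S$, put
\[d_1(p,q)=d\big(\pi^{-1}(p),\pi^{-1}(q)\big)\qquad(p,q\in Q).\]
A \emph{chain} with $n$ \emph{links} from $p$ to $q$ is a sequence
$p=p_0,\dots,p_n=q$ in $Q$, with repetitions allowed. Its \emph{inner points} are
$p_1,\dots,p_{n-1}$, and its \emph{length} is $\sum_i d_1(p_{i-1},p_i)$. Let
$d_n(p,q)$ be the infimum of the lengths of such chains. Then
$d_1\ge d_2\ge\cdots$, and $d_\infty=\inf_n d_n$ is a pseudo-metric, because
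chains can be concatenated. Also $d_n(\pi(s),\pi(t))\le d(s,t)$ for all
$s,t\in S$.

\subsection{Lipschitz remetrization}

\begin{lemma}\label{lipschitz}
Every metric $d_Y\le1$ on $Y$ extends to a standard metric $d\le 1$ on $S$, with
$c=1$, for which $f$ is $1$-Lipschitz.
\end{lemma}

\begin{proof}
Take a metric $d_X\le1$ on $X$. For $x,x'\in X$ put
\[D(x,x')=\sup_{a,b\in A,\ a\ne b}\ d_Y\big(f(a),f(b)\big)\cdot
\min\Big(1,\frac{d_X(x,x')}{d_X(a,b)}\Big),\]
where $\sup\emptyset=0$. Each term is a pseudo-metric in $x,x'$ bounded by $1$,
and hence so is $D$. The term indexed by $a,b$ shows that
$D(a,b)\ge d_Y(f(a),f(b))$.

Given $\eps>0$, choose $\delta>0$ such that $d_X(a,b)<\delta$ implies
$d_Y(f(a),f(b))\le\eps$. The terms with $d_X(a,b)<\delta$ are at most $\eps$, and
the others are at most $d_X(x,x')/\delta$. So $D\le\max(\eps,d_X/\delta)$, and
therefore $\max(d_X,D)$ is uniformly equivalent to $d_X$. Let $d$ be
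$\max(d_X,D)$ on $X$, $d_Y$ on $Y$, and $1$ between $X$ and $Y$.
\end{proof}

\subsection{Reduced chains}
Call a chain \emph{reduced} if it has at most two inner points and they lie in
$f(A)$.

\begin{lemma}\label{chains}
Let $d$ be a standard metric on $S$ for which $f$ is $1$-Lipschitz.

\textup{(a)} Every chain can be replaced by a reduced chain with the same ends
and no greater length. In particular, $d_3=d_\infty$.

\textup{(b)} If $p,q\in Y$ and $d_3(p,q)<c$, then $d_3(p,q)=d(p,q)$.

\textup{(c)} If $p\in X\but A$ and $d_3(p,q)<d(p,A\cup Y)$, then $q\in X\but A$
and $d_3(p,q)=d(p,q)$.
\end{lemma}

\begin{proof}[Proof. (a)]
The fibre over $p\in Y$ is $\{p\}\cup f^{-1}(p)$. For $p,q\in Y$, a point over
$p$ and a point over $q$ are at distance $d(p,q)$ if both lie in $Y$, at distance
at least $d(p,q)$ if both lie in $A$, and at distance $c$ otherwise. Hence
\begin{equation}\label{onY}
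d_1\ge\min(d,c)\ \text{ on }Y,\qquad d_1=\min(d,c)\ \text{ on }f(A).
\end{equation}

If $z\in Q\but f(A)$, then the fibre over $z$ is a single point, so the triangle
inequality in $S$ gives $d_1(p,q)\le d_1(p,z)+d_1(z,q)$ for all $p,q\in Q$. We
may therefore delete, one at a time, all inner points outside $f(A)$. On $f(A)$
the function $d_1$ satisfies the triangle inequality, by \eqref{onY}. So we may
delete all the remaining inner points except the first and the last.
\end{proof}

\begin{proof}[(b)]
A reduced chain from $p$ to $q$ lies in $Y$, so by \eqref{onY} its length is at
least $\min(d(p,q),c)$. Thus $\min(d(p,q),c)\le d_3(p,q)\le d(p,q)$.
\end{proof}

\begin{proof}[(c)]
Since $\pi^{-1}(Y)=A\cup Y$, every link from $p$ to a point of $Y$ has length at
least $d(p,A\cup Y)$. Hence a reduced chain from $p$ to $q$ of smaller length has
no inner points and ends outside $Y$. Its length is then $d(p,q)$.
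\end{proof}

\subsection{Adjunction space}

\begin{theorem}[Melikhov \cite{Me}]\label{main}
Let $X$ and $Y$ be metrizable uniform spaces, and let $f\colon A\to Y$ be a
uniformly continuous map of a closed subset $A\subset X$.

\textup{(a)} The space $X\cup_f Y$ is metrizable. Specifically, $f$ is
$1$-Lipschitz for some standard metric $d$ on $X\sqcup Y$, and every such $d$
makes $d_3$ a metric on $X\cup_f Y$.

\textup{(b)} If $X$ and $Y$ are complete, then so is $X\cup_f Y$.

\textup{(c)} If $f$ is $1$-Lipschitz for an arbitrary metric $d$ on $X\sqcup Y$,
then $\min(d_3,d(X,Y))$ is a metric on $X\cup_f Y$.
\end{theorem}

The word ``standard'' does not appear in the statement in \cite{Me}, although
the metric used in the proof there is standard. We add part (c) to cover all
other metrics. Example \ref{truncation} shows that for these the truncation
cannot be omitted.

\begin{proof}[Proof. (a)]
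Such a $d$ exists by Lemma \ref{lipschitz}. For any such $d$, Lemma
\ref{chains}(a) shows that $d_3$ is a pseudo-metric. Since $A$ is closed,
$d(p,A\cup Y)>0$ for each $p\in X\but A$. So by Lemma \ref{chains}(b,c),
$d_3(p,q)=0$ implies $p=q$.

The map $\pi\colon S\to(Q,d_3)$ is $1$-Lipschitz. Let $W$ be an entourage of any
pre-uniformity on $Q$ for which $\pi$ is uniformly continuous. Choose an
entourage $V$ with $V\circ V\circ V\subset W$, and an $\eps>0$ such that
$d(s,t)<\eps$ implies $(\pi(s),\pi(t))\in V$. If $d_3(p,q)<\eps$, then $p$ and
$q$ are joined by three links of length less than $\eps$. Each of them belongs to
$V$, whence $(p,q)\in W$. Thus $d_3$ induces the finest such pre-uniformity.
\end{proof}

\begin{proof}[(b)]
Take $d$ as in (a). It suffices to find a convergent subsequence of a given
$d_3$-Cauchy sequence $(p_n)$.

Suppose that $\liminf d_3(p_n,Y)=0$. After passing to a subsequence, we find
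$y_n\in Y$ with $d_3(p_n,y_n)\to0$. The sequence $(y_n)$ is $d_3$-Cauchy, hence
$d$-Cauchy by Lemma \ref{chains}(b). So it has a limit $y$ in $Y$, and
$d_3(p_n,y)\to0$.

Otherwise there is an $\eps>0$ such that, for all large $n$, we have
$p_n\in X\but A$ and $d(p_n,A\cup Y)\ge d_3(p_n,Y)\ge\eps$. These $p_n$ form a
$d$-Cauchy sequence by Lemma \ref{chains}(c). So they have a limit $x$ in $X$,
and $d_3(p_n,\pi(x))\to0$.
\end{proof}

\begin{proof}[(c)]
Put $c=d(X,Y)$. Then $e=\min(d,c)$ is a standard metric on $S$ for which $f$ is
$1$-Lipschitz, and $e_1=\min(d_1,c)$. Hence $e_3\le\min(d_3,c)$. A chain of
$e$-length less than $c$ has the same $d$-length, so in fact $e_3=\min(d_3,c)$.
Now apply (a) to $e$.
\end{proof}

\section{More on the \texorpdfstring{$d_3$}{d3} metric}

\subsection{Non-standard metrics}
For a general $d$, jumps between $X$ and $Y$ can serve as shortcuts, and then
$d_3$ may violate the triangle inequality.

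\begin{example}\label{truncation}
In the plane with the $l_1$ metric, let $X=A=[-2,6]\times\{0\}$ and
$Y=[0,8]\times\{1\}$, and let $f$ be the isometry $(t,0)\mapsto(t+2,1)$. Identify
$Q=Y$ with $[0,8]$. The fibre over $t$ is $\{(t,1),(t-2,0)\}$, so
$d_1(s,t)\ge|s-t|-1$ and $d_1(t,t+2)\le1$. Therefore $d_3(0,8)\ge5$, whereas
$d_3(0,4)+d_3(4,8)\le4$.
\end{example}

\begin{remark}
There are no such shortcuts if $d(a,y)\ge d(f(a),y)$ for all $a\in A$ and
$y\in Y$, for instance if $d(X,Y)\ge\operatorname{diam}Y$. In that case $d_1=d$
on $Y$, so \eqref{onY} holds with $\infty$ in place of $c$. The proof that $d_3$
is a metric on $X\cup_f Y$ used the standardness of $d$ only through
\eqref{onY}, so it applies to these metrics as well.
\end{remark}

\subsection{Extension of metrics}

\begin{corollary}[Nhu \cite{N}]
Let $A$ be a closed subset of a metrizable uniform space $X$. Then each bounded
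metric $\rho$ on $A$ is the restriction of a bounded metric on $X$.
\end{corollary}

\begin{proof}
We may assume that $A\ne\emptyset$ and, after rescaling, that $\rho\le1$. Let $Y$
be a copy of $A$, let $f$ be the identity, and let $d$ be given by Lemma
\ref{lipschitz} for $d_Y=\rho$. Then $d_3\le1$, and $d_3=\rho$ on $Y$ by Lemma
\ref{chains}(b).

The restriction $\pi|_X\colon X\to X\cup_f Y$ is a uniformly continuous
bijection. If $g$ is its inverse, then $g\pi$ is the identity on $X$ and the
inclusion on $Y=A$. So $g\pi$ is uniformly continuous, and hence so is $g$, by
the definition of $X\cup_f Y$. By Theorem \ref{main}(a), the pullback of $d_3$
under $\pi|_X$ is the required metric.
\end{proof}

\end{document}
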